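\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{\,{\rm tr}\,}
\newcommand{\ku}{\overline{\kappa}}
\newcommand{\kl}{\underline{\kappa}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1]{\medskip\noindent{\bf Proof of #1 }}{\hfill\rule{2.5mm}{2.5mm}\medskip}

\begin{document}

\title{The Limits of Discrete Asset Trading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zame (2022) showed that a net trade which is feasible under continuous trading need not be a limit of net trades which are feasible under discrete trading. We determine which net trades are such limits. For arbitrary endowments and continuous prices, self-financing trading at fixed dates converges to continuous trading under a constraint on wealth and a constraint on portfolios. When the dates may depend on events, only a constraint on wealth remains. In the Brownian model we locate the point at which this constraint appears. Every feasible net trade can be approximated if the number $N$ of trades need only have some finite exponential moment, while requiring all exponential moments is as restrictive as requiring $N$ to be bounded. With one risky asset, the requirement $E e^{\lambda N}<\infty$ becomes exactly a borrowing limit, which values the endowment at the least favorable volatility in an explicit band.
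\end{abstract}

\section{Introduction}

Continuous trading is meant to idealize frequent trading. Zame (2022) observed that the idealization can fail for an elementary reason: consumption cannot be negative. A discrete strategy that tracks a continuous one closely may still leave the consumer insolvent with small probability, and it may be impossible to repair the strategy at small cost. His Theorems 1 and 2 give necessary conditions for a net trade to be a limit of feasible discrete net trades, and his examples show that a Walrasian net trade can violate them. This leaves two questions. If discrete trading does not converge to the usual continuous model, to what does it converge? And how much freedom must a discrete trader have for the usual model to be the limit?

To see what is at stake, consider a consumer who will receive a random endowment $e$ at date $T$. If she trades continuously in a complete market, she can borrow the full market value of $e$, because she can hedge the loan. If she trades discretely, prices may move against her before her next trade, so she can pledge less. How much less depends on when, and how often, she may trade.

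We give necessary and sufficient conditions for approximation. Theorem 1 treats the simple strategies of Zame's first theorem. Their limits are the net trades that would be feasible with a certain smaller endowment, which in the standard models is the convex envelope of $e$. Theorem 2 treats the self-financing strategies of his second theorem. Their limits are the outcomes of continuous trading under two pointwise constraints, one on wealth and one on portfolios. In the standard models, the consumer may hold only portfolios that she could safely keep until $T$. Theorem 3 shows that the portfolio constraint disappears when trades may be made at stopping times. These three theorems allow any number of assets and any square integrable endowment.

Theorem 4 answers the second question in a Brownian model that includes Black--Scholes. What matters is the tail of the number $N$ of trades. If it need only decay at some exponential rate, nothing is lost. If it must decay faster than every exponential, the consumer can borrow only the convex envelope. With one risky asset we compute the borrowing limit for every rate in between. In Zame's economy this yields a critical rate $\lambda^*\in(0,\infty)$: the Walrasian net trade can be approximated with $Ee^{\lambda N}<\infty$ if and only if $\lambda\le\lambda^*$.

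Several earlier results concern the extreme cases. Duffie and Protter (1992) study convergence of gains without a solvency constraint. Levental and Skorohod (1997, Lemma A.3) show that continuous wealth processes can be approximated uniformly with an almost surely finite number of trades; Theorem 4(b) adds an exponential tail. Kardaras and Platen (2013) approximate strategies without short sales by simple ones that keep wealth non-negative. Theorem 2 identifies the right constraint when there is a random endowment and shows that it is also necessary. That full support reduces superhedging to buying and holding is familiar from models with transaction costs; see Guasoni, R\'asonyi and Schachermayer (2008) and Bank and Dolinsky (2019). Cox and Hern\'andez-Hern\'andez (2025) impose a wealth constraint based on the convex envelope as a rule set by a regulator; here it is derived. Kreps and Schachermayer (2021) obtain positive results by discretizing information as well as trading, and we share with them the device of abandoning a hedge once it strays too far.

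The valuation in Theorem 4 is that of the uncertain volatility model of Avellaneda, Levy and Par\'as (1995) and Lyons (1995). Related control problems arise as scaling limits under vanishing transaction costs (Kusuoka 1995; Bank and Dolinsky 2019) and under growing exponential risk aversion with fixed trading dates (Cohen and Dolinsky 2021; Dolinsky and Zhang 2025). Hedging at an altered volatility goes back to Leland (1985), and rebalancing at hitting times is studied by Fukasawa (2011) and Gobet and Landon (2014). We use these ideas. We know of no earlier result that relates almost sure solvency to the tail of the number of trades.

\section{Framework}

We use Zame's framework and record only what concerns a single consumer facing given prices.

\subsection{Assets and Prices}

Information is a filtration $(\cF_t)_{0\le t\le T}$ on $(\Omega,\cF,P)$ satisfying the usual conditions, with $\cF_0$ trivial. The risk-neutral measure $Q$ and $P$ have bounded densities with respect to each other, so they define the same space $L^2$. We write $E$ and $\|\cdot\|$ for expectation and norm under $Q$. The assets pay $A=(A_0,\dots,A_J)$ at date $T$, with $A_0\equiv1$ and $A_j\in L^2$. Their prices are $S(t)=E[A\mid\cF_t]$. The consumer's date $T$ endowment is $e\in L^2_+$.

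We assume that $\cF=\cF_T$ is generated by the $\cF_t$ with $t<T$, and that $S$ is continuous. Both assumptions hold automatically in a Brownian filtration. Theorem 1 does not use the second.

\subsection{Trading Strategies}

A bar denotes the risky coordinates of a vector. Put $K=\sum_j\langle S_j\rangle$, write $d\langle\bar S\rangle=c\,dK$ with $c$ a predictable $J\times J$ matrix, and let $\mu$ be the finite measure $dK\,dQ$ on $[0,T]\times\Omega$. A predictable portfolio process $\theta$ is {\em admissible} if $c^{1/2}\bar\theta\in L^2(\mu)$.\footnote{Zame imposes square integrability asset by asset. The two conditions agree when $J=1$. In general the vector form is the one that makes the set of attainable net trades closed.} Its {\em wealth} is $V(t)=\theta(t)\cdot S(t)$, and it {\em supports} the net trade $V(T)$. It is {\em self-financing} if $V=V(0)+\int\theta\,dS$, in which case $V$ is a square integrable martingale. The initial investment is unrestricted.

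A net trade $z\in L^2$, or a strategy supporting it, is {\em feasible} if $z+e\ge0$. We call $z$ {\em approximable} by a class of strategies if it is a weak limit of a net of feasible net trades supported by that class. Whenever we prove approximability, we produce a sequence that converges in norm.

\subsection{Safe Portfolios}

Call a portfolio {\em safe} if it can be held until $T$ without risk of insolvency. The set of safe portfolios, and the most that can be borrowed with one of them at prices $y$, are
$$
C=\{\varphi\in\R^{J+1}:\varphi\cdot A+e\ge0\ \mbox{a.s.}\},\qquad
\ell(y)=\sup_{\varphi\in C}\,(-\varphi\cdot y).
$$
If $e$ is a continuous function of $A$, then $\ell$ is the (closed) convex envelope of that function. Our conditions become explicit under two hypotheses of full support.
\begin{itemize}
\item[(F1)] For $t<t'\le T$, the conditional support of $(S(t'),E[e\mid\cF_{t'}])$ given $\cF_t$ is almost surely its unconditional support.
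\item[(F2)] For $0<t<T$, the support of $S(t)$ is the closed convex hull $H$ of the support of $A$.
\end{itemize}
Both hold in the {\em Brownian model}. In this model a $d$-dimensional $Q$-Brownian motion $B$ generates the filtration, $J=d$, and
$$
A_j=g_j(b_j\cdot B(T)),\qquad e=f(B(T)),
$$
where $b_1,\dots,b_d$ is a basis of $\R^d$ and each $g_j$ is continuous and strictly increasing. Indeed, the conditional law of $B(t')$ is equivalent to Lebesgue measure. Moreover $S(t)=s(t,B(t))$, where $\bar s(t,\cdot)$ maps $\R^d$ continuously onto the open box $\prod_jg_j(\R)$.

\section{Simple Strategies}

A strategy is {\em simple} if there are fixed dates $0=t_0<\dots<t_n=T$ such that on each $(t_k,t_{k+1}]$ it holds an $\cF_{t_k}$-measurable portfolio, with bounded risky holdings and square integrable riskless holdings.\footnote{Zame bounds the riskless holdings too. This makes no difference to Theorem 1, since a feasible final portfolio $h$ can be replaced by $h\1_{\{|h|\le m\}}$.} In this Section, as in Zame's Theorem 1, strategies need not be self-financing. Let $\check e$ be the essential supremum of $-V(T)$ over all feasible simple strategies. Then $0\le\check e\le e$.

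\begin{theorem}
A net trade $z\in L^2$ is approximable by simple strategies if and only if $z+\check e\ge0$. Under (F1), $\check e=\ell(A)$.
\end{theorem}

The proofs of all the Theorems are in Appendix A.

\medskip
\noindent{\bf Example 1 } Zame's economy is a Brownian model with $d=1$, $b_1=1$ and $Q=P$. The endowment function $f$ of consumer 1 is smooth, has a single peak at $0$ with $f(0)>3$, and tends to $1$ at $\pm\infty$. Her Walrasian net trade is
$$
z^*=a-f(B(T))
$$
for a constant $a\in(0,2)$. The range of $g=g_1$ is $(0,1)$ in his first example and $(0,\infty)$ in his second. Since $f\ge1$ and $f$ approaches $1$ at both ends, the safe sets are, respectively,
$$
C=\{\varphi_0\ge-1,\ \varphi_0+\varphi_1\ge-1\}\qquad\mbox{and}\qquad C=\{\varphi_0\ge-1,\ \varphi_1\ge0\}.
$$
In both cases $\ell=1$ at all possible prices. Hence the approximable net trades are exactly those with $z\ge-1$, and their distance from $z^*$ is $\|(f(B(T))-a-1)^+\|>0$. $\Box$

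\section{Almost Simple Strategies}

{\em From now on all strategies are admissible and self-financing.} A strategy is {\em almost simple} if it holds square integrable $\cF_{t_k}$-measurable portfolios on intervals $(t_k,t_{k+1}]$, where the fixed dates $t_k$ are finite in number or increase to $T$.

The {\em position} of a strategy is the pair $\pi(t)=(V(t),c(t)^{1/2}\bar\theta(t))$, which records wealth and exposure to risk. Given a sequence of strategies $\vartheta^i$, with wealths $V^i$ and positions $\pi^i$, consider two constraints on a strategy $\theta$:
\begin{itemize}
\item[(W)] almost surely, $V(t)\ge U(t):=\inf_iV^i(t)$ for all $t\in[0,T]$;
\item[(P)] $\mu$-almost everywhere, $\pi(t)$ lies in the closure $\Pi(t)$ of $\{\pi^1(t),\pi^2(t),\dots\}$.
\end{itemize}
A sequence of feasible strategies from a class is {\em exhaustive} if every feasible strategy in the class satisfies (W) and (P). The proofs of all the Lemmas are in Appendix B.

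\begin{lemma}
Every class containing a feasible strategy has an exhaustive sequence.
\end{lemma}

Up to null sets, $U$ and $\Pi$ do not depend on which exhaustive sequence is chosen. We call them the {\em floor} and the {\em position set} of the class. The position set of a convex class is convex, because $\pi$ is linear in $\theta$. The next Theorem says that these two pointwise constraints are all that remains of discreteness in the limit.

\begin{theorem}
Consider either the class of simple strategies or the class of almost simple strategies, with its floor and position set.
\begin{itemize}
\item[(a)] A net trade is approximable by the class if and only if it is supported by a strategy that satisfies (W) and (P).
\item[(b)] Under (F1) and (F2), both classes have the floor $U(t)=-\ell(S(t))$ and the same position set. If also $c$ is invertible $\mu$-almost everywhere, then (P) says that $\theta(t)\in C$ $\mu$-almost everywhere.
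\end{itemize}
\end{theorem}

\noindent{\bf Example 2 } Take the unbounded asset of Example 1. Here $\mu$ is equivalent to $dt\,dQ$, so (P) implies (W) by continuity. The approximable net trades are therefore exactly those supported by a continuous strategy with
$$
\theta_0(t)\ge-1,\qquad\theta_1(t)\ge0.
$$
Short sales are impossible even in the limit.

The second inequality holds for every bounded endowment of the form $f(B(T))$. It implies that the covariance $\int\theta_1\,d\mu$ of an approximable net trade with $A_1$ is positive unless the net trade is constant. Hence, if all consumers have such endowments and their approximable net trades sum to zero, each of these net trades is constant. At the given prices the continuous market is complete, but trading at fixed dates shares no risk at all. $\Box$

\section{Contingent Strategies}

We now let the trading dates depend on events. A strategy is {\em contingent} if there are stopping times $0=\tau_0\le\tau_1\le\dots\le T$ such that it holds an $\cF_{\tau_k}$-measurable portfolio on each $(\tau_k,\tau_{k+1}]$ and the number of trades $N=\#\{k:\tau_k<T\}$ is almost surely finite. For $0\le\lambda<\infty$, let $\T_\lambda$ be the class of contingent strategies with $Ee^{\lambda N}<\infty$. Let $\T_\infty$ be the class with $N$ bounded. These classes are the same under $P$ as under $Q$.

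\begin{theorem}
Let $0\le\lambda\le\infty$. A net trade is approximable by $\T_\lambda$ if and only if it is supported by a strategy that satisfies (W) for the floor of $\T_\lambda$.
\end{theorem}

To make the constraint explicit we use the Brownian model, with the following regularity condition.
\begin{itemize}
\item[(R)] Each $g_j$ is smooth, $g_j'>0$, and each ratio $g_j^{(k)}/g_j'$, $k\ge2$, is bounded. The function $f\ge0$ is bounded and uniformly continuous.
\end{itemize}
Exponential (Black--Scholes) and logistic dividends satisfy (R), as does Zame's $f$. Every $z\in L^2$ is then supported by a continuous strategy, whose wealth is $Z(t)=E[z\mid\cF_t]$. Define
$$
I(\kappa)=
\begin{cases}
\displaystyle\max_{r\ge0}\Big\{\log\cosh r-\frac{r^2}{2\kappa}\Big\}&\mbox{if }\kappa\ge1,\\[10pt]
\displaystyle\max_{0\le r<\pi/2}\Big\{\log\cos r+\frac{r^2}{2\kappa}\Big\}&\mbox{if }0<\kappa\le1.
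\end{cases}
$$
This function is continuous, vanishes at $1$, and increases strictly to $\infty$ as $\kappa$ moves toward $0$ or $\infty$. So for $0\le\lambda<\infty$ the set $\{I\le\lambda\}$ is an interval $[\kl(\lambda),\ku(\lambda)]$. It grows continuously with $\lambda$, from $\{1\}$ to $(0,\infty)$. Put
$$
L_\lambda(t,x)=\inf_X E f(X(T)).
$$
The infimum is over continuous semimartingales $X$ on $[t,T]$, on any filtered probability space, such that $X(t)=x$, the prices $s(r,X(r))$ are local martingales, and $d\langle X\rangle=\Sigma\,dr$ with all eigenvalues of $\Sigma$ in $[\kl(\lambda),\ku(\lambda)]$. Thus $L_\lambda$ is the lowest value of the endowment when the variance of the shocks may be misjudged by a factor in this band. The corresponding borrowing limit is
\begin{equation}
Z(t)+L_\lambda(t,B(t))\ge0\quad\mbox{for all $t$, almost surely.}\tag{B$_\lambda$}
\end{equation}

\begin{theorem}
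In the Brownian model, assume (R) and let $z\in L^2$.
\begin{itemize}
\item[(a)] Let $0<\lambda<\infty$. If $z$ satisfies (B$_\lambda$), it is approximable by $\T_\lambda$. If it is approximable by $\T_\lambda$, it satisfies (B$_{\lambda/d}$). In particular, with one risky asset, $z$ is approximable by $\T_\lambda$ if and only if it satisfies (B$_\lambda$).
\item[(b)] $z$ is approximable by $\bigcup_{\lambda>0}\T_\lambda$ if and only if it is feasible.
\item[(c)] $z$ is approximable by $\bigcap_{\lambda<\infty}\T_\lambda$ if and only if it is approximable by $\T_\infty$. Both hold if and only if, almost surely, $Z(t)+\ell(S(t))\ge0$ for all $t$.
\end{itemize}
\end{theorem}

The intuition is as follows. The number $I(\kappa)$ is the large deviation rate, at $1/\kappa$, of the exit time of Brownian motion from $[-1,1]$. A consumer who trades whenever $B$ has moved by a set amount will, with probability roughly $e^{-nI(\kappa)}$, see $n$ trades during which the variance appears to be $\kappa$. If she loses money at that variance, she must trade ever faster as her reserves shrink. When $I(\kappa)<\lambda$, such episodes are too likely to be compatible with $Ee^{\lambda N}<\infty$.

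The proof must show that no other way of timing trades does better. It rests on the next Lemma. For a symmetric $d\times d$ matrix $\Gamma$ with eigenvalues $\gamma_i$, put
$$
G_\lambda(\Gamma)=\tfrac12\max_{\kl\Id\le\Sigma\le\ku\Id}\tr(\Sigma\Gamma)=\tfrac12\sum_i\big(\ku\gamma_i^+-\kl\gamma_i^-\big),
$$
where $\kl=\kl(\lambda)$ and $\ku=\ku(\lambda)$. Call a stopping time $\tau$ {\em confined} if $\tau$ and $\sup_{t\le\tau}|B(t)|$ are bounded.

\begin{lemma}
Let $\lambda>0$ and $\xi(t)=\frac12B(t)^\top\Gamma B(t)-G_\lambda(\Gamma)t$.
\begin{itemize}
\item[(i)] $E\exp\big(\xi(\tau)+b\cdot B(\tau)\big)\ge e^{-d\lambda}$ for every $b\in\R^d$ and every confined $\tau$.
\item[(ii)] If $\Gamma$ is invertible and $\lambda_0<\lambda$, there is a confined $\tau>0$ with $Ee^{\xi(\tau)}<e^{-\lambda_0}$.
\end{itemize}
\end{lemma}

We also need some facts about $L_\lambda$. For a function $u(t,x)$, define its hedge $\Delta\in\R^d$ and its hedged curvature $\Gamma$ by
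$$
\nabla u=\sum_{j=1}^d\Delta_j\nabla s_j,\qquad\Gamma=\nabla^2u-\sum_{j=1}^d\Delta_j\nabla^2s_j.
$$

\begin{lemma}
Assume (R).
\begin{itemize}
\item[(i)] If $f$ has bounded derivatives of all orders, then $u=-L_\lambda$ has bounded and uniformly continuous derivatives $\partial_tu,\nabla u,\nabla^2u$ on $[0,T]\times\R^d$, the matrix $\Gamma$ is bounded, and
\begin{equation}\label{hjb}
\partial_tu-\Delta\cdot\partial_t\bar s+G_\lambda(\Gamma)=0,\qquad u(T,\cdot)=-f.
\end{equation}
\item[(ii)] Each $L_\lambda$ is continuous, the map $\lambda\mapsto L_\lambda$ is continuous on $[0,\infty)$ in the supremum norm, and $L_0(t,B(t))=E[e\mid\cF_t]$.
\item[(iii)] For $t<T$, $L_\lambda(t,x)$ decreases to $\ell(s(t,x))$ as $\lambda\to\infty$.
\end{itemize}
\end{lemma}

\noindent{\bf Example 3 } Return to Zame's economy, with $g$ logistic or exponential. The wealth that supports $z^*$ is $a-L_0(t,B(t))$. Since $B(t)$ has full support, (B$_\lambda$) holds if and only if
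$$
\Lambda(\lambda):=\sup_{t,x}\big(L_0(t,x)-L_\lambda(t,x)\big)\le a.
$$
By Lemma 3, $\Lambda$ is continuous and non-decreasing, $\Lambda(0)=0$, and $\Lambda(\lambda)\to f(0)-1>2>a$ as $\lambda\to\infty$. Hence $\lambda^*=\max\{\lambda:\Lambda(\lambda)\le a\}$ is positive and finite. The Walrasian net trade is approximable by $\T_\lambda$ if and only if $\lambda\le\lambda^*$. $\Box$

\section{Conclusion}

Discrete trading does have a continuous time limit, but in general the limit is a constrained model. In the Brownian model the constraints vanish if consumers may time their trades and may, with exponentially small probability, trade very often. The usual model can thus be recovered without negative consumption, default, or any change in information. It cannot in general be recovered if the number of trades must have a thinner tail.

Three questions remain open here. First, with $d>1$ risky assets and $0<\lambda<\infty$, Theorem 3 is exact but the explicit bounds in Theorem 4(a) differ by a factor $d$ in the rate. We have not found the exact floor in that case. Second, Theorems 2 and 3 use the continuity of prices. Third, prices have been held fixed throughout. We have not shown that equilibria of the discrete economies converge to equilibria of the constrained continuous economies.

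\begin{thebibliography}{99}\small
\bibitem{ALP} Avellaneda, M., A. Levy and A. Par\'as (1995), ``Pricing and hedging derivative securities in markets with uncertain volatilities,'' {\em Applied Mathematical Finance} 2, 73--88.
\bibitem{BD} Bank, P. and Y. Dolinsky (2019), ``Super-replication with fixed transaction costs,'' {\em Annals of Applied Probability} 29; arXiv:1610.09234.
\bibitem{CD} Cohen, A. and Y. Dolinsky (2021), ``A scaling limit for utility indifference prices in the discretized Bachelier model,'' arXiv:2102.11968.
\bibitem{CH} Cox, A. M. G. and D. Hern\'andez-Hern\'andez (2025), ``Utility maximisation with model-independent constraints,'' arXiv:2512.24371.
\bibitem{DZ} Dolinsky, Y. and X. Zhang (2025), ``Scaling limits for exponential hedging in the Brownian framework,'' arXiv:2502.17186.
\bibitem{DP} Duffie, D. and P. Protter (1992), ``From discrete- to continuous-time finance: weak convergence of the financial gain process,'' {\em Mathematical Finance} 2, 1--15.
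\bibitem{Fu} Fukasawa, M. (2011), ``Conservative delta hedging under transaction costs,'' arXiv:1103.2013.
\bibitem{GL} Gobet, E. and N. Landon (2014), ``Almost sure optimal hedging strategy,'' {\em Annals of Applied Probability} 24; arXiv:1405.4170.
\bibitem{GRS} Guasoni, P., M. R\'asonyi and W. Schachermayer (2008), ``Consistent price systems and face-lifting pricing under transaction costs,'' {\em Annals of Applied Probability} 18, 491--520.
\bibitem{KP} Kardaras, C. and E. Platen (2013), ``Multiplicative approximation of wealth processes involving no-short-sales strategies via simple trading,'' {\em Mathematical Finance} 23; arXiv:0812.0033.
\bibitem{KS} Kreps, D. M. and W. Schachermayer (2021), ``Asymptotic synthesis of contingent claims with controlled risk in a sequence of discrete-time markets,'' {\em Theoretical Economics} 16, 25--47.
\bibitem{K80} Krylov, N. V. (1980), {\em Controlled Diffusion Processes}, Springer.
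\bibitem{K87} Krylov, N. V. (1987), {\em Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel.
\bibitem{Ku} Kusuoka, S. (1995), ``Limit theorem on option replication cost with transaction costs,'' {\em Annals of Applied Probability} 5, 198--221.
\bibitem{Le} Leland, H. E. (1985), ``Option pricing and replication with transactions costs,'' {\em Journal of Finance} 40, 1283--1301.
\bibitem{LS} Levental, S. and A. V. Skorohod (1997), ``On the possibility of hedging options in the presence of transaction costs,'' {\em Annals of Applied Probability} 7, 410--443.
\bibitem{Ly} Lyons, T. J. (1995), ``Uncertain volatility and the risk-free synthesis of derivatives,'' {\em Applied Mathematical Finance} 2, 117--133.
\bibitem{Za} Zame, W. R. (2022), ``Asset trading in continuous time: a cautionary tale,'' arXiv:2207.03397.
\end{thebibliography}

\section*{Appendix A: Proofs of Theorems 1--4}

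As in Zame's proofs, we use the fact that the weak and norm closures of a convex subset of $L^2$ coincide. ``Cash'' means the riskless asset.

\begin{proof}{Theorem 1}
The set $\{z:z+\check e\ge0\}$ is closed and convex and contains every feasible simple net trade. This gives necessity.

Conversely, let $z\ge-\check e$. Choose feasible simple net trades $z_i$ with $\inf_iz_i=-\check e$. By dominated convergence, $z^m=\max\{z,\min_{i\le m}z_i\}$ tends to $z$ in norm, so it suffices to approximate $z^m$. Write
$$
z^m=\sum_{i\le m}\1_{F_i}z_i+w,
$$
where $(F_i)$ is a partition of $\Omega$ and $w\in L^2_+$. Take $t<T$ later than the last trade of each of the $m$ strategies. As $t\uparrow T$, we can approximate $(F_i)$ in probability by an $\cF_t$-measurable partition $(F_i')$, and $w$ in norm by a bounded $\cF_t$-measurable $w'\ge0$. At time $t$, buy the final portfolio of the $i$th strategy on $F_i'$, together with $w'$ in cash. This strategy is simple and feasible, and its net trade $\sum\1_{F_i'}z_i+w'$ approximates $z^m$.

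Now assume (F1). The final portfolio $h$ of a feasible simple strategy is $\cF_t$-measurable for some $t<T$. For almost every value of $h$, the inequality $h\cdot A+e\ge0$ therefore holds on the whole support of $(A,e)$. Thus $h\in C$ almost surely, and $\check e\le\ell(A)$. Holding a fixed portfolio from a countable dense subset of $C$ gives the reverse inequality.
\end{proof}

\begin{proof}{Theorem 2}
{\em Necessity in (a).} Each class is convex, so an approximable $z$ is the norm limit of a sequence of feasible net trades from the class. By the It\^o isometry, $z$ is supported by some strategy $\theta$, and the exposures converge to $c^{1/2}\bar\theta$ in $L^2(\mu)$. By Doob's inequality, along a subsequence the wealths converge uniformly, almost surely. Hence (W) and (P) pass to the limit.

\medskip
{\em Sufficiency in (a).} Let $\theta$ satisfy (W) and (P) and support $z$. Fix $\ep,\eta\in(0,1)$. Put $V^*=\sup_t|V(t)|\in L^2$ and $r^i=|c^{1/2}(\bar\vartheta^i-\bar\theta)|^2\in L^1(\mu)$. We will track $\theta$ by switching among finitely many of the $\vartheta^i$.

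{\em Step 1.} By (W), the relatively open sets $\{t:V^i(t)<V(t)+\ep\}$ almost surely cover $[0,T]$. By compactness, for large $m$ the stopping time
\begin{equation}\label{sigma}
\sigma=\inf\Big\{t:\min_{i\le m}V^i(t)\ge V(t)+\ep\Big\}\qquad(\inf\emptyset=\infty)
\end{equation}
satisfies $Q(\sigma\le T)<\eta$. Since $\cF_0$ is trivial, $\sigma>0$.

{\em Step 2.} For $n\ge m$ and $t<\sigma$, let $\iota(t)$ be the least index that minimizes $r^i(t)$ among the $i\le n$ with $V^i(t)<V(t)+\ep$. Set $\iota(t)=1$ for $t\ge\sigma$. The process $\iota$ is predictable. On $\{t<\sigma\}$ we have $r^\iota\le\max_{i\le m}r^i$, and by (P), $r^\iota\to0$ $\mu$-almost everywhere as $n\to\infty$. Fix $n$ with $\int_{\{t<\sigma\}}r^\iota\,d\mu<\eta\ep^2$.

The predictable $\sigma$-algebra is generated by the sets $(t,t']\times F$ with $F\in\cF_t$. So there is a predictable $\iota'$ with values in $\{1,\dots,n\}$, changing only at finitely many fixed dates, for which $\mu(\iota'\ne\iota)$ is as small as we please. Take a grid $(t_k)$ containing these dates and the trading dates of $\vartheta^1,\dots,\vartheta^n$. It can be taken finite for the simple class, and accumulating only at $T$ for the almost simple class. Let $O$ be the largest oscillation of any of $V,V^1,\dots,V^n$ over a grid interval. As the mesh tends to $0$, $O\to0$ almost surely and in $L^2$. Choose $\iota'$ and then the grid so that
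$$
\|O\|\le\ep,\qquad\int_{\{\iota'\ne\iota\}\cup\{2O>\ep\}}\max_{i\le n}r^i\,d\mu<\eta\ep^2.
$$

{\em Step 3.} We define a strategy with wealth $W$. Start with $W(0)=V(0)+3\ep$, invested in one of $\vartheta^1,\dots,\vartheta^m$ plus a non-negative amount of cash. Let $\rho$ be the minimum of $\sigma$, $T$ and the first time at which $|W-V-3\ep|=\ep$.
\begin{itemize}
\item At a date $t_k<\rho$, let $i$ be the value of $\iota'$ on $(t_k,t_{k+1}]$. If $V^i(t_k)\le W(t_k)$, switch to $\vartheta^i$ and keep the surplus in cash. Otherwise continue with the current $\vartheta^j$ and the current cash.
\item At dates $t_k\ge\rho$, make no more switches. At the first such date with $W(t_k)\ge0$, sell everything for cash.
\end{itemize}
This strategy belongs to the class. It is feasible because $W\ge\min\{0,V^1,\dots,V^n\}$ at all times.

Let $j(t)$ be the index in use at time $t$. Suppose that $t\in(t_k,t_{k+1}]$, $t<\rho$, $\iota'(t)=\iota(t)$ and $2O\le\ep$. Then
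$$
V^{\iota(t)}(t_k)<V(t_k)+2\ep<W(t_k),
$$
so the switch was made and $j(t)=\iota(t)$. Therefore
$$
E\big[(W(\rho)-V(\rho)-3\ep)^2\big]=E\int_0^\rho r^{j(t)}\,dK\le2\eta\ep^2.
$$
By Chebyshev's inequality, outside an event $F$ of probability at most $3\eta$ we have $\rho=T$ and $|W(T)-z|\le4\ep$. On $F$, the rule for selling gives $-e\le W(T)\le W(\rho)^++O\le V^*+4+O$. Hence
$$
\|W(T)-z\|\le5\ep+\|\1_F(e+2V^*+4)\|,
$$
which is arbitrarily small when $\ep$ and $\eta$ are small.

\medskip
{\em Part (b).} Let a feasible almost simple strategy hold $h_k$ on $(t_k,t_{k+1}]$. We show that every $h_k$ is safe. Fix $n\ge1$ and put $e_n=E[e\mid\cF_{t_n}]$. Define $C_n$ and $\ell_n$ as we defined $C$ and $\ell$, with $(S(t_n),e_n)$ in place of $(A,e)$. Wealth is a martingale, so $h_{n-1}\cdot S(t_n)+e_n\ge0$. By (F1), $h_{n-1}\in C_n$.

Suppose $h_k\in C_n$, where $1\le k<n$. By self-financing,
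$$
h_{k-1}\cdot S(t_k)=h_k\cdot S(t_k)\ge-\ell_n(S(t_k)),
$$
and also $\ell_n(S(t_k))\le E[e\mid\cF_{t_k}]<\infty$. By (F1) and (F2), for almost every value of $h_{k-1}$ the convex function $y\mapsto h_{k-1}\cdot y+\ell_n(y)$ is finite and non-negative on a dense subset of $H$. It is then finite, continuous and non-negative on the relative interior of $H$. By convexity along segments it is non-negative on all of $H$. Since $S(t_n)\in H$ and $\ell_n(S(t_n))\le e_n$, we get $h_{k-1}\in C_n$.

By induction, $h_k\in C_n$ for all $k<n$. Take $t_n=T$ if the dates are finite in number, and let $n\to\infty$ otherwise. This gives $h_k\in C$ for every $k$. Hence $V(t)\ge-\ell(S(t))$ for $t<T$. The inequality extends to $T$ because $\ell(S(t))\le E[\ell(A)\mid\cF_t]\to\ell(A)$.

It follows that the strategies which buy and hold a portfolio from a countable dense subset of $C$ form an exhaustive sequence for both classes. The floor is thus $-\ell(S)$. When $c$ is invertible, the map $\varphi\mapsto(\varphi\cdot S,c^{1/2}\bar\varphi)$ is a linear isomorphism, and $\Pi$ is the image of $C$.
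\end{proof}

\begin{proof}{Theorem 3}
The net trades supported by strategies satisfying (W) form a convex set, which is closed by the It\^o isometry and Doob's inequality. This gives necessity.

By a {\em rescue} at a stopping time $\rho$ we mean an admissible, self-financing, contingent continuation on $\{\rho<T\}$ that ends with wealth at least $-e$ and whose number of trades obeys the bound defining $\T_\lambda$. We prove the following statement, which will be used again.

\begin{quote}
$(*)$ Let $V$ be the wealth of a feasible strategy. Suppose that for all $\ep,\eta\in(0,1)$ there is a stopping time $\sigma$ with $Q(\sigma<T)\le\eta$ such that a rescue exists at every stopping time $\rho\le\sigma\wedge T$, from every square integrable wealth of at least $V(\rho)+\ep$. Then $V(T)$ is approximable by $\T_\lambda$.
\end{quote}

Simple integrands are dense among admissible ones. So there is a simple strategy with wealth $W$ such that $W(0)=V(0)+2\ep$ and $Q(\sup_t|W-V-2\ep|\ge\ep)\le\eta$. Follow it until $\rho$, the minimum of $\sigma$, $T$ and the first time at which $|W-V-2\ep|=\ep$. If $\rho=T$, terminal wealth lies between $V(T)+\ep$ and $V(T)+3\ep$. If $\rho<T$, use the rescue, and sell everything for cash as soon as wealth is non-negative. Terminal wealth then lies between $-e$ and $V^*+3$, where $V^*=\sup_t|V(t)|$.

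The resulting strategy is feasible. It adds a bounded number of trades to those of the rescue, so it is in $\T_\lambda$. Its net trade is within $3\ep+\|\1_{\{\rho<T\}}(e+2V^*+3)\|$ of $V(T)$, and $Q(\rho<T)\le2\eta$. This proves $(*)$.

Now let $V$ satisfy (W) for any sequence of feasible strategies in $\T_\lambda$, exhaustive or not. Then $V(T)\ge-e$. Take $\sigma$ from (\ref{sigma}). At $\rho\le\sigma\wedge T$, the cheapest of $\vartheta^1,\dots,\vartheta^m$ costs at most $V(\rho)+\ep$. Switching to it and keeping the surplus in cash is a rescue: it makes at most $1+\max_{i\le m}N^i$ trades, where $N^i$ counts the trades of $\vartheta^i$. So $(*)$ applies.
\end{proof}

\begin{proof}{Theorem 4}
We prove two claims, for $0<\lambda<\infty$.
\begin{itemize}
\item[A.] For every $\ep>0$, a rescue exists at every stopping time $\rho$, from every square integrable wealth of at least $-L_\lambda(\rho,B(\rho))+\ep$.
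\item[B.] Every feasible strategy in $\T_\lambda$ satisfies $V(t)\ge-L_{\lambda/d}(t,B(t))$ for all $t$, almost surely.
\end{itemize}
A uniform change in $f$ changes $L_\lambda$ by no more than the same amount, and the sign of $f$ plays no role in the claims. Approximating $f$ from below for A and from above for B, we may assume that $f$ has bounded derivatives of all orders.

\medskip
{\em A Taylor estimate.} Let $u$ solve (\ref{hjb}), and write $G$ for the function $G_\lambda$ appearing there. Fix a base point $(t_0,x_0)$ and risky holdings $\zeta$. Evaluate $\Delta$, $\Gamma$ and $q=\nabla(u-\zeta\cdot\bar s)$ at the base point. Let $R(t,y)$ be the change in $u-\zeta\cdot\bar s$ from $(t_0,x_0)$ to $(t_0+t,x_0+y)$. There are a constant $M_0$ and a function $\omega$ with $\omega(0+)=0$, independent of the base point and of $\zeta$, such that for $t\ge0$ and $t+|y|^2\le\delta\le1$,
\begin{align}
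\big|R-q\cdot y-\tfrac12y^\top\Gamma y+G(\Gamma)t\big|&\le\big(\omega(\delta)+M_0|q|\big)(t+|y|^2),\label{taylor}\\
|\nabla_yR-q|&\le\omega(\delta)(1+|q|).\label{grad}
\end{align}
To see this, note that (R) passes to Gaussian averages. Together with the heat equation, it shows that each derivative of $s_j$ is bounded by a constant times $|\nabla s_j|$, and that $\log|\nabla s_j|$ is Lipschitz. Also, $\nabla s_j$ is parallel to $b_j$. Now write
$$
u-\zeta\cdot\bar s=(u-\Delta\cdot\bar s)+(\Delta-\zeta)\cdot\bar s,
$$
with $\Delta$ frozen at the base point. There the first term has gradient $0$, Hessian $\Gamma$ and time derivative $-G(\Gamma)$. By Lemma 3(i), these derivatives have a modulus of continuity near the base point that does not depend on that point. The second term has gradient $q$ at the base point, and its derivatives are $O(|q|)$ within unit distance of it. Taylor's formula gives (\ref{taylor}) and (\ref{grad}).

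\medskip
{\em Proof of Claim A.} Let $u=-L_\lambda$, put $M=2d\ku(\lambda)+2$, and fix $\eta>0$ with $M\eta T\le\ep/2$. Since $\Gamma$ is bounded, there is a finite set $\cal G$ of invertible symmetric matrices such that at every base point some $\Gamma'\in{\cal G}$ satisfies $\Gamma+2\eta\Id\le\Gamma'\le\Gamma+4\eta\Id$. Choose $\lambda'>\lambda$ with $G_{\lambda'}\le G_\lambda+\eta$ on $\cal G$, and $\delta\le1$ with $\omega(\delta)\le\eta$. For $\zeta=\Delta$ and $t+|y|^2\le\delta$, (\ref{taylor}) gives
\begin{equation}\label{upper}
R(t,y)\le\tfrac12y^\top\Gamma'y-G_{\lambda'}(\Gamma')t+M\eta t.
\end{equation}

Fix $\lambda_1\in(\lambda,\lambda')$. For each $\Gamma'\in{\cal G}$, Lemma 2(ii), applied with $\lambda'$, provides a process $\xi$ and a confined stopping rule $\tau>0$ with $Ee^{\xi(\tau)}<e^{-\lambda_1}$. Each $\xi$ is bounded up to $\tau$. So for large $\beta$ we have, for all $\Gamma'\in{\cal G}$,
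\begin{equation}\label{beta}
\sup_{t\le\tau}|\xi(t)|\le\beta/2,\qquad E\big(1-\xi(\tau)/\beta\big)^{-\beta}\le e^{-\lambda_1}.
\end{equation}
Choose $w_0\in(0,\ep/2]$ so small that $(w_0/\beta)(t+|B(t)|^2)\le\delta$ up to each of these rules $\tau$.

Continue $B$ beyond $T$ by an independent Brownian motion, and put $\sigma_0=\rho$. Given $\sigma_k<T$ and a reserve $w_k\in(0,w_0]$, take $(\sigma_k,B(\sigma_k))$ as base point, hold the hedge $\Delta$, and select $\Gamma'$ measurably. Put $h_k=(w_k/\beta)^{1/2}$. Apply the rule for $\Gamma'$ to the Brownian motion $h_k^{-1}(B(\sigma_k+h_k^2\,\cdot)-B(\sigma_k))$, obtaining $\tau_k$ and $\xi_k$. Set
$$
\sigma_{k+1}=\sigma_k+h_k^2\tau_k,\qquad w_{k+1}=\min\big\{w_0,\ w_k(1-\xi_k(\tau_k)/\beta)\big\}.
$$
Let $W$ be the resulting wealth, and consider the surplus $W(t)-u(t,B(t))-M\eta(T-t)$. At $\sigma_0$ it is at least $w_0$. If it is at least $w_k$ at $\sigma_k$, then by (\ref{upper}) and (\ref{beta}) it is at least $w_k(1-\xi_k/\beta)\ge w_k/2$ until $\sigma_{k+1}\wedge T$. So by induction it is at least $w_k$ at each $\sigma_k<T$. If some $\sigma_k$ reaches $T$, then $W(T)\ge u(T,B(T))=-e$.

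To count the trades, put $\Phi_k=w_k^{-\beta}e^{-\nu\sigma_k}\1_{\{\sigma_k<T\}}$. We claim that for large $\nu$ the conditional expectation of $\Phi_{k+1}$, given the past at $\sigma_k$, is at most $e^{-\lambda_1}\Phi_k$. If $w_k\le2w_0/3$, the cap $w_0$ does not bind, and this follows from (\ref{beta}). Otherwise $h_k^2\ge2w_0/(3\beta)$ and $w_{k+1}\ge w_k/2$. The conditional expectation is then at most
$$
2^\beta\,\Phi_k\max_{\cal G}E\exp\big(-2\nu w_0\tau/(3\beta)\big),
$$
and the maximum tends to $0$ as $\nu\to\infty$ because $\tau>0$. This proves the claim.

Since $\Phi_k\ge w_0^{-\beta}e^{-\nu T}$ on $\{\sigma_k<T\}$, we obtain
$$
Q(\sigma_k<T)\le e^{\nu T-\lambda_1k}.
$$
As $\lambda_1>\lambda$, the number of trades satisfies $Ee^{\lambda N}<\infty$. Finally, the integrand of $W$ with respect to $B$ is bounded, by (\ref{grad}) and the boundedness of $\nabla u$. So the continuation is admissible, and it is a rescue.

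\medskip
{\em Proof of Claim B.} Let $u=-L_{\lambda/d}$ and $D(t)=u(t,B(t))-V(t)$. Feasibility gives $D(T)\le0$. Since $V$ is a martingale, $V\ge-\sup f$, so $D$ is bounded above.

Fix $t_0<T$ and $\eta\in(0,1)$, and choose $\delta\le1$ with $\omega(\delta)\le\eta/4$. Define auxiliary times by $\rho_0=t_0$ and
$$
\rho_{j+1}=\inf\big\{t>\rho_j:t-\rho_j+|B(t)-B(\rho_j)|^2=\delta/5\big\}.
$$
Their increments are independent, identically distributed and positive. The number $N'$ of them before $T$ therefore satisfies $Q(N'>k)\le e^{\nu T}(Ee^{-\nu(\rho_1-\rho_0)})^k$ for every $\nu>0$, and so has all exponential moments.

Merge these times with the trading times after $t_0$ into a sequence $t_0=\sigma_0\le\sigma_1\le\cdots$, capped at $T$. It reaches $T$ after $n\le N+N'$ steps. During each step the holdings are constant, and (\ref{taylor}) and (\ref{grad}) apply with base point $(\sigma_k,B(\sigma_k))$. Let $\alpha>0$. There are two cases.

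Suppose first that $|q|\le\eta$. Put $\Gamma'=\Gamma-2(1+M_0)\eta\Id$. These matrices lie in a bounded set, so we can fix $\lambda'\in(0,\lambda/d)$ with $G_{\lambda/d}(\Gamma')\le G_{\lambda'}(\Gamma')+\eta$ for all of them. By (\ref{taylor}), there is a constant $M$, independent of $\eta$, such that the increment of $\tilde D(t)=D(t)+M\eta t$ over the step is at least
$$
q\cdot y+\tfrac12y^\top\Gamma'y-G_{\lambda'}(\Gamma')t.
$$
Here $t$ is the length of the step and $y$ is the increment of $B$. The function $G_{\lambda'}$ is positively homogeneous. Lemma 2(i), applied conditionally on $\cF_{\sigma_k}$ to $\alpha\Gamma'$ and $b=\alpha q$, gives
\begin{equation}\label{step}
E\big[e^{\alpha\tilde D(\sigma_{k+1})}\mid\cF_{\sigma_k}\big]\ge e^{-d\lambda'}e^{\alpha\tilde D(\sigma_k)}.
\end{equation}

Suppose next that $|q|>\eta$. By (\ref{grad}), the diffusion coefficient of $D$ has norm at least $\eta/2$ throughout the step. The drift of $D$ is that of $u(t,B(t))$, which is bounded by some constant $M_1$. By It\^o's formula, if $\alpha\ge8M_1/\eta^2$ then the bounded process $e^{\alpha\tilde D}$ is a submartingale during the step. So (\ref{step}) holds in this case too.

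Thus, for large $\alpha$, the sequence $\exp\big(\alpha\tilde D(\sigma_k)+d\lambda'(k\wedge n)\big)$ is a submartingale. It is dominated by a constant times $e^{d\lambda'(N+N')}$, which is integrable by H\"older's inequality because $d\lambda'<\lambda$. Letting $k\to\infty$ and using $D(T)\le0$, we find
$$
e^{\alpha D(t_0)}\le e^{\alpha M\eta T}\,E\big[e^{d\lambda'(N+N')}\mid\cF_{t_0}\big].
$$
The conditional expectation is finite and does not depend on $\alpha$. Letting $\alpha\to\infty$ gives $D(t_0)\le M\eta T$, and letting $\eta\to0$ gives $D(t_0)\le0$. By continuity this holds for all $t_0$ simultaneously.

\medskip
{\em Completion of the proof.} If $z$ satisfies (B$_\lambda$), it is feasible, and Claim A verifies $(*)$ with $\sigma=T$. The set of $z$ satisfying (B$_{\lambda/d}$) is closed and convex, so Claim B gives the rest of (a).

For (b), limits of feasible net trades are feasible. Conversely, a feasible $z$ satisfies (B$_0$). By Lemma 3(ii), for each $\ep>0$ the net trade $z+\ep$ satisfies (B$_\lambda$) for some $\lambda>0$. Now use (a).

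For (c), Claim B and Lemma 3(iii) show that a feasible strategy belonging to every $\T_\lambda$, $\lambda<\infty$, satisfies $V(t)\ge-\ell(S(t))$ for $t<T$. This extends to $T$ because $\ell$ is continuous on the open box in which prices lie. The condition defines a closed convex set, so it is necessary. It is also condition (W) for the strategies that buy and hold a portfolio from a countable dense subset of $C$. These belong to $\T_\infty$, so the proof of Theorem 3 shows that it suffices for approximability by $\T_\infty$.
\end{proof}

\section*{Appendix B: Proofs of Lemmas 1, 2 and 3}

\begin{proof}{Lemma 1}
The essential infimum of a family of measurable functions is the infimum of a countable subfamily. We apply this, over the feasible strategies of the class, to two kinds of functions. The first is $\max_{t\in[r,r']}V(t)$, under $Q$, for each pair $r<r'$ of rational multiples of $T$ in $[0,T]$. The second is $|p-\pi|$, under $\mu$, for each rational $p\in\R^{J+1}$. Let $(\vartheta^i)$ enumerate all the strategies so selected.

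Take any feasible strategy in the class. Almost surely, $U(t)\le\max_{[r,r']}V$ whenever $t\in[r,r']$, and shrinking the interval gives (W). Almost everywhere, the distance from $p$ to $\Pi$ is at most $|p-\pi|$ for all rational $p$, and letting $p\to\pi$ gives (P).
\end{proof}

\begin{proof}{Lemma 2}
We first construct a function of one variable. Let $(\kappa,\varsigma,\chi)$ be either $(\ku,1,\cosh)$ or $(\kl,-1,\cos)$, so that $\chi''=\varsigma\chi$. Put $h(y)=\exp(\varsigma y^2/(2\kappa))$. The ratio $\tanh(y)/y$ decreases from $1$, and $\tan(y)/y$ increases from $1$. Hence $\log(\chi/h)$ increases from $0$ to its maximum $I(\kappa)=\lambda$ on some interval $[0,y_\kappa]$, with $y_\kappa<\pi/2$ in the second case. Define
$$
\psi(y)=e^{-\lambda}\chi(y)\ \mbox{ for }|y|\le y_\kappa,\qquad\psi(y)=h(y)\ \mbox{ for }|y|\ge y_\kappa.
$$
Then $\psi$ is $C^1$ and piecewise $C^2$, and
\begin{equation}\label{psi}
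e^{-\lambda}h\le\psi\le h,\qquad\psi''\ge\varsigma\psi.
\end{equation}
The last inequality is an equality on $(-y_\kappa,y_\kappa)$. At $y_\kappa$ the function $h-e^{-\lambda}\chi$ has a local minimum equal to zero, so $h''\ge\varsigma h$ there. The ratio $h''/h=\varsigma/\kappa+y^2/\kappa^2$ increases with $|y|$, so the inequality persists for $|y|>y_\kappa$.

By rotating coordinates we may assume that $\Gamma$ is diagonal. Then $\xi=\sum_i\xi_i$, where $\xi_i(t)=\frac12\gamma_i(B_i(t)^2-\kappa_it)$, with $\kappa_i=\ku$ if $\gamma_i>0$ and $\kappa_i=\kl$ otherwise. Write $b=(b^1,\dots,b^d)$. If $\gamma_i\ne0$, use the functions above for $\kappa=\kappa_i$, and put $r_i=(|\gamma_i|\kappa_i)^{1/2}$ and $y_i=\varsigma\kappa_ib^i/r_i$. Then
$$
e^{\xi_i(t)+b^iB_i(t)}=\frac{h(y_i+r_iB_i(t))}{h(y_i)}\,e^{-\varsigma r_i^2t/2}.
$$
Let $Y_i(t)$ be the right side with $\psi$ in place of $h$ in the numerator. If $\gamma_i=0$, let $Y_i=e^{b^iB_i}$. By (\ref{psi}) and It\^o's formula, each $Y_i$ is a positive local submartingale with $Y_i(0)\ge e^{-\lambda}$ and $Y_i\le e^{\xi_i+b^iB_i}$. The $Y_i$ are driven by different coordinates, so their product $Y$ is also a local submartingale. It is bounded up to any confined $\tau$. Hence
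$$
Ee^{\xi(\tau)+b\cdot B(\tau)}\ge EY(\tau)\ge Y(0)\ge e^{-d\lambda},
$$
which is (i).

For (ii), take $b=0$. Let $\tau_i$ be the first time at which $r_i|B_i|=y_{\kappa_i}$, and let $\tau=\min_i\tau_i$. Up to $\tau$, the product $Y$ is a martingale starting from $e^{-d\lambda}$. Always $e^{\xi_i}\le e^\lambda Y_i$, and at time $\tau$ the coordinate that exits has $e^{\xi_i}=Y_i$. Therefore
$$
Ee^{\xi(\tau\wedge n)}\le e^{(d-1)\lambda}EY(\tau\wedge n)+e^{d\lambda}E[Y(n);\tau>n]
=e^{-\lambda}+e^{d\lambda}\prod_iE[Y_i(n);\tau_i>n].
$$
Each factor in the last product tends to $0$ as $n\to\infty$. If $\gamma_i>0$, it is $O(e^{-r_i^2n/2})$. If $\gamma_i<0$, it is at most a constant times $e^{r_i^2n/2}Q(\tau_i>n)$. This tends to $0$ because $Q(\tau_i>n)=O(\exp(-\pi^2r_i^2n/(8y_{\kappa_i}^2)))$ and $y_{\kappa_i}<\pi/2$. So $\tau\wedge n$ has the required property for large $n$.
\end{proof}

\begin{proof}{Lemma 3}
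By It\^o's formula, $s(r,X(r))$ is a local martingale exactly when $X$ has drift $m(r,X,\Sigma)$, where
$$
\nabla s_j\cdot m=\tfrac12\tr\big((\Id-\Sigma)\nabla^2s_j\big),\qquad j=1,\dots,d.
$$
By (R), the function $m$ is bounded and has bounded derivatives of all orders in $(t,x)$. For any $u$ of class $C^{1,2}$,
\begin{equation}\label{gen}
\partial_tu+m\cdot\nabla u+\tfrac12\tr(\Sigma\nabla^2u)=\partial_tu-\Delta\cdot\partial_t\bar s+\tfrac12\tr(\Sigma\Gamma).
\end{equation}
Thus (\ref{hjb}) is the Bellman equation obtained by maximizing the left side over $\Sigma$.

We use two standard results. First, suppose $\Sigma$ ranges over a compact set of positive definite matrices, and the drift and terminal value are bounded with bounded derivatives of all orders. Then the Bellman equation has a bounded solution whose derivatives $\partial_tu,\nabla u,\nabla^2u$ are bounded and uniformly H\"older continuous on $[0,T]\times\R^d$ (Krylov 1987, Section 6.4). Second, a stochastic differential equation with bounded Borel coefficients and a uniformly positive definite diffusion matrix has a weak solution (Krylov 1980, Theorem 2.6.1).

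Let $f$ be as in (i), and let $u$ be the solution of (\ref{hjb}) given by the first result. By (R), its matrix $\Gamma$ is bounded. Let $X$ be one of the processes defining $L_{\lambda'}$. By (\ref{gen}), the drift of $u(r,X(r))$ is at most $G_{\lambda'}(\Gamma)-G_\lambda(\Gamma)$. Equality holds when $\Sigma$ is a Borel maximizer of $\tr(\Sigma\Gamma)$, and such an $X$ exists by the second result. Taking expectations gives
$$
|u+L_{\lambda'}|\le T\sup_{t,x}|G_{\lambda'}(\Gamma)-G_\lambda(\Gamma)|.
$$
With $\lambda'=\lambda$ this proves (i). With $\lambda'\to\lambda$ it proves the continuity in (ii) for smooth $f$, and the general case follows by uniform approximation. When $\lambda=0$ we have $\Sigma=\Id$ and $m=0$, so $X$ is a Brownian motion.

It remains to prove (iii). If $\varphi\in C$, the local martingale $\varphi\cdot s(r,X(r))$ is bounded below by $-\sup f$, so it is a supermartingale. Hence $Ef(X(T))\ge-\varphi\cdot s(t,x)$, and $L_\lambda(t,x)\ge\ell(s(t,x))$.

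For the reverse inequality, write $f=F\circ\bar s(T,\cdot)$. On the open box of prices, $\ell$ is the convex envelope of the bounded continuous function $F$. Given $\ep>0$, there is therefore a finitely supported distribution on the box, with mean $\bar s(t,x)$, under which $F$ has mean at most $\ell(s(t,x))+\ep$. Let $Y=\bar s(t,x)+\int_t^\cdot v\,dB$ be a martingale whose terminal value has this distribution. It stays in the convex hull of the support. With an independent Brownian motion $B'$ starting at time $t$, put
$$
Y^n=\bar s(t,x)+\int_t^\cdot v\1_{\{|v|\le n\}}\,dB+B'/n.
$$
Then $Y^n\to Y$ uniformly in probability.

Fix a compact neighborhood of that convex hull inside the box. Define $X^n$ by $\bar s(r,X^n(r))=Y^n(r)$ until $Y^n$ leaves the neighborhood, and continue $X^n$ as a Brownian motion afterward. The covariance matrix of $X^n$ is bounded and uniformly positive definite. So $X^n$ is among the processes defining $L_\lambda(t,x)$ when $\lambda$ is large. The probability of leaving the neighborhood tends to $0$, so $Ef(X^n(T))\to EF(Y(T))\le\ell(s(t,x))+\ep$. This proves (iii).
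\end{proof}

\end{document}
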